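\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\dv}[1]{\langle #1\rangle}
\newcommand{\case}[2]{\bigskip\noindent(\textbf{Case #1}) \underline{#2}.\medskip}

\begin{document}
\begin{center}
{\LARGE Galois groups of the irreducible basic hypergeometric\\[3pt] equations of arbitrary order}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} \textit{We classify the Galois groups of the irreducible basic hypergeometric equations of any order, Fuchsian or confluent, with arbitrary complex parameters. We obtain the whole group for Lie-irreducible equations and its identity component for the others. Besides the classical groups, two infinite families and five further groups appear.}

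\bigskip
Throughout, $q\in\C$ is fixed with $0<|q|<1$. We write $E=\C^*/q^\Z$ multiplicatively and denote its $r$-torsion by $E[r]$.

\section{Basic hypergeometric equations of arbitrary order}

The Galois groups of the irreducible hypergeometric differential equations were classified by Beukers and Heckman \cite{BH} and by Katz \cite{Ka}. When the identity component acts irreducibly (the \emph{Lie-irreducible} case), its derived group is classical, apart from a few confluent equations of order $7$, $8$ or $9$. We solve the corresponding problem for $q$-difference equations.

Let $\sigma f(z)=f(qz)$. Let $P,Q\in\C[X]$ be non-zero and not both divisible by $X$. The \emph{basic hypergeometric operator} of order $n=\max(\deg P,\deg Q)\geq1$ is
\[
L=P(\sigma)-Q(\sigma)z .
\]
These operators govern all the series ${}_r\phi_s$, zero parameters included. Heine's equation is the case $P=(1-X)(1-cX/q)$, $Q=(1-aX/q)(1-bX/q)$. For $n\geq2$, irreducibility of $L$ is equivalent to the following condition, which we assume:
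\begin{equation}\tag{D}
\text{no non-zero root of $P$ is congruent to a root of $Q$ modulo $q^\Z$.}
\end{equation}
Put $R=P/Q$. Let $k,l\in\Z$ be the orders of vanishing of $R$ at $0$ and $\infty$. Let $\delta$ be the image in $\Z[E]$ of the divisor of $R$ on $\C^*$, and let $c\cdot\delta$ be its translate by $c\in E$. We set
\[
H=\{c\in E:\ c\cdot\delta=\delta,\ c^k=1\}.
\]
We call $R$ \emph{balanced} if $R(0)$ and $R(\infty)$ lie in the same $q^\Z$-orbit of $\mathbb P^1$. This means that $kl>0$, or that $k=l=0$ and $R(0)/R(\infty)\in q^\Z$.

Let $G\subset\GL_n(\C)$ be the Galois group of $L$ over $\C(z)$, $G^0$ its identity component and $S$ the derived group of $G^0$. We prove that $L$ is Lie-irreducible if and only if $H$ is trivial. In that case Theorems \ref{t1}--\ref{t3} give $G$ explicitly in terms of $\delta$ and $k$. The group $S$ is then $\SL_n$, $\Sp_n$, $\SO_n$ or one of
\[
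\SL_N\otimes\SL_N,\quad \mathrm{PGL}_N,\quad \Lambda^2\SL_6,\quad \Lambda_0^2\Sp_6,\quad \Lambda^3\SL_6,\quad \Spin_7,\quad G_2,
\]
in dimensions $N^2$, $N^2-1$, $15$, $14$, $20$, $8$, $7$ respectively. \emph{All of them occur, the first two for every $N\ge2$.} So, unlike in the differential case, there are exceptions of arbitrarily large order. As a simple example, the equation of order $7$ satisfied by $\sum_j (q;q)_{2j}\,(q;q)_j^{-8}\,q^{j^2}z^j$ has group $G_2$. When $H$ is non-trivial, Proposition \ref{centre} and Theorems \ref{t4} and \ref{t5} give $G^0$. Reducible equations are not treated.

Our starting point is the computation of Roques \cite{R1} for Heine's equation. Andr\'e \cite{An} had obtained $\GL_n$ for certain equations by specialization. Roques later treated order three with $q$-real parameters \cite{R2}. In \cite{R3} he constructed substitutes for local monodromy and obtained the classical groups for Lie-irreducible Fuchsian equations ($k=l=0$). In \cite{R4} he studied confluent and $q$-Kloosterman equations through their slopes. See \cite{DHR} for a summary and applications. These two papers are the closest to ours, and we claim no novelty for the parts of Theorems \ref{t1} and \ref{t3} that they cover. To our knowledge, the classification for all $(k,l)$ and all parameters, the non-classical groups, and the general description of $G^0$ in Section 5 are new.

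Several ideas are borrowed. The invariants of Section 2.3 are a Tannakian form of van Hoeij's valuation growths \cite{vH}. The use of the Mellin transform follows \cite{LS}. Representations with a cocharacter having few weights are analysed in the manner of Serre \cite{Se}. Section 5 uses the Goursat--Kolchin--Ribet method of \cite{Ka}. The minimally unstable bundles of \cite{FM} suggested where to look for exceptions.

Section 2 sets up the local Galois theory and Section 3 applies it to $L$. Section 4 deals with trivial $H$ and Section 5 with non-trivial $H$.

\section{Galois theory for $q$-difference equations}

\subsection{Basic notions}

A \emph{module} is a finite-dimensional vector space $M$ over $K=\C(z)$ with a $\sigma$-linear bijection $\Phi$. Modules form a neutral Tannakian category over $\C$ \cite{PS}. Thus $M$ corresponds to a faithful representation $V$ of its Galois group $G$, and we pass freely between modules and representations. The group $G$ is reductive if and only if $M$ is semisimple. We then write $\fs$ for the derived algebra of $\operatorname{Lie}G$.

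For $f\in K^*$, let $[f]$ be the rank one module with $\Phi e=fe$. A \emph{twist} is a tensor product with some $[f]$. The modules $[c]$ with $c\in E$ are called \emph{constant}. The group of $[c_1]\oplus\dots\oplus[c_r]$ is $\{(\chi(c_i))_i:\chi\in\Hom(E,\C^*)\}$. In particular the group $\Gamma(c)$ of $[c]$ is $\mu_m$ if $c$ has finite order $m$, and $\C^*$ otherwise. We write $M^{(\xi)}$ for the pull-back of $M$ by $z\mapsto\xi z$.

We call $M$ \emph{smooth} if it has a $\C[z^{\pm1}]$-lattice stable under $\Phi^{\pm1}$. Its submodules are then smooth, and $\det M$ has the form $[cz^m]$.

\medskip
\textit{Lifting.} Suppose that $G\subset\mathcal G$, and that $\widetilde{\mathcal G}\to\mathcal G$ is a surjection of connected groups with central kernel $\C^*$. Torsors over $K$ under connected linear groups are trivial \cite{St1}. Hence the matrix of $\Phi$ in a suitable basis lies in $\mathcal G(K)$, and it lifts to $\widetilde{\mathcal G}(K)$. Each representation of $\widetilde{\mathcal G}$ then defines a module, which is semisimple if $M$ is.

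\subsection{The local groups at $0$ and $\infty$}

We use the formal classification over $\C((z))$ and $\C((1/z))$; see \cite[Ch.~12]{PS}, \cite{PR} and \cite{Sa}.
\begin{itemize}
\item A simple module has a cyclic vector with $\Phi^re=\gamma z^me$, where $r$ is the rank, $\gamma\in\C^*$ and $\gcd(r,m)=1$. We call $m$ its degree and $m/r$ its \emph{slope}. It is determined by $r$ and by its determinant $[(-1)^{r-1}\gamma z^m]$.
\item Every module is graded by slopes, compatibly with tensor operations. A module of slope $0$ has a basis in which the matrix of $\Phi$ is constant.
\item For an operator $\sum a_{ij}z^j\sigma^i$, take the convex hull of the points $(i,j)$ with $a_{ij}\ne0$. Its lower edges give the slopes at $0$ and its upper edges those at $\infty$. An edge $(r,-m)$ gives slope $m/r$ with multiplicity $r$. The composition factors of that slope depend only on the terms lying on the edge.
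\end{itemize}
The \emph{exponents} are the $x\in E$ such that $[x]$ is a composition factor, counted with multiplicity. For $y\in E$, let $\dv y_r\in\Z[E]$ be the sum of the $r^2$ solutions of $x^r=y$, and put $\dv y=\dv y_1$. We need two formulas.

\medskip
(F1) \emph{If $F,F'$ are simple of rank $r$ and $\det F\otimes\det F'=[y]$ is constant, then $F\otimes F'=\bigoplus_{x^r=y}[x]$.} Indeed, $F'^\vee\otimes[x]\simeq F$ for each of these $r^2$ values of $x$.

\medskip
(F2) \emph{If $F$ has rank $4$ and slope $1/4$, then $\Lambda^2F$ is a sum of three simple modules of rank $2$, with determinants $\det F\otimes[\eta]$, $\eta\in E[2]\setminus\{1\}$.} Indeed, $e\wedge\Phi^2e$ is killed by $\sigma^2+\gamma z$. Moreover $e\wedge\Phi e$ is killed by $\sigma^4-q\gamma^2z^2$, which has the right factors $\sigma^2\pm q^{-1/2}\gamma z$.

\medskip
For $x=0,\infty$, let $I_x\subset G$ be the Galois group of the completion of $M$ at $x$. The slope grading defines an element $h_x\in\operatorname{Lie}G$ which is centralized by $I_x$ and has the slopes as eigenvalues.

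\subsection{The local groups at the intermediate singularities}

Let $M$ be semisimple, and let $z_0\in\C^*$ represent $x\in E$. Choose any $\C[z^{\pm1}]$-lattice $\mathcal M\subset M$. Its localizations give lattices $\Lambda_j=\Phi^j(\mathcal M_{q^jz_0})$ over the local ring at $z_0$. For $j\gg0$, and for $j\ll0$, these depend neither on $j$ nor on $\mathcal M$. Call the two limits $\Lambda^+$ and $\Lambda^-$. Put $t=z-z_0$.

\begin{lem}\label{cochar}
If $t^{w_1},\dots,t^{w_n}$ are the elementary divisors of $\Lambda^+$ with respect to $\Lambda^-$, then $G$ has a cocharacter with weights $w_1,\dots,w_n$ on $V$. The same cocharacter works for all representations of $G$.
\end{lem}

\begin{proof}
After completion, $\Lambda^\pm$ are fibre functors over $\C[[t]]$ on the category generated by $M$. They correspond to $G$-torsors \cite[Thm.~3.2]{DM}, which are trivial by Hensel's lemma. Their identification over $\C((t))$ is therefore an element of $G(\C((t)))=G(\C)\,G^0(\C((t)))$. By the Cartan decomposition, it lies in $G(\C[[t]])\,\mu(t)\,G(\C[[t]])$ for some cocharacter $\mu$.
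\end{proof}

Let $I_x$ be the image of this cocharacter and $h_x$ its derivative. For $[f]$, the number $h_x$ counts the zeros minus the poles of $f$ in the class $x$. The module $M$ is smooth if and only if $h_x=0$ for all $x\in E$. Indeed, the lattices $\Lambda^+=\Lambda^-$ then agree with $\mathcal M$ at almost all points, so they glue to a stable lattice. The converse is clear.

\begin{lem}\label{const}
Let $M$ be semisimple, and let $x$ range over $E\cup\{0,\infty\}$.
\begin{itemize}
\item[(i)] If $M$ is irreducible and all $h_x$ vanish, then $M$ is constant.
\item[(ii)] $G/G^0$ is abelian, its characters are constant modules, and $G=G^0I_0=G^0I_\infty$.
\item[(iii)] In each $G$-orbit of simple ideals of $\fs$ there is an ideal on which some $h_x$ has a non-zero component. If $x\in\{0,\infty\}$, this holds for every ideal of the orbit.
\end{itemize}
\end{lem}

\begin{proof}
(i) There are $\Phi$-stable lattices $\mathcal M$ over $\C[z^{\pm1}]$, $\mathcal L_0$ at $0$ and $\mathcal L_\infty$ at $\infty$. For large $j$, the space $\mathcal M\cap z^{-j}\mathcal L_0\cap z^j\mathcal L_\infty$ is non-zero, finite-dimensional over $\C$ and $\Phi$-stable. So it contains an eigenvector.

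(ii) Apply (i) to the irreducible representations of $G/G^0$. A non-trivial constant module stays non-trivial at $0$ and at $\infty$, which gives the last claim.

(iii) Apply (i) to the sum of the ideals in the orbit. Then use (ii) and the fact that $I_x$ centralizes $h_x$.
\end{proof}

\section{Hypergeometric modules and their local data}

Let $A=\C\langle z^{\pm1},\sigma^{\pm1}\rangle$, with $\sigma z=qz\sigma$. The module of $L$ is $M=M_R=K\otimes_{\C[z^{\pm1}]}A/AL$. Its dual is the module of the adjoint operator $L^*=P(\sigma^{-1})-Q(q\sigma^{-1})z$.

Condition (D) is necessary for irreducibility when $n\ge2$. If $P(x)=Q(q^jx)=0$ with $j\geq1$ minimal, then $L$ kills a non-zero element $\sum_{0\le i<j}c_iz^ie$ of $[x]$. If $j\le0$, the same argument applies to $L^*$.

Write $R\sim R'$ if $R'/R=f(X)/f(X/q)$ for some $f\in\C(X)^*$. Equivalently, $R$ and $R'$ have the same $\delta$, the same $k$, and the same leading coefficient at $0$ modulo $q^\Z$. Every class contains a function satisfying (D).

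\begin{prop}\label{iso}
The module $M_R$ is irreducible, and $M_R\simeq M_{R'}$ if and only if $R\sim R'$. It is Lie-irreducible if and only if $H$ is trivial.
\end{prop}

\begin{proof}
Let $\mathcal F_R$ be the $A$-module $\C(X)$ with $\sigma\cdot f=Xf$ and $z\cdot f=R(X)f(X/q)$. A non-zero submodule meets $\C[X^{\pm1}]$ in a non-zero ideal $(f)$. This ideal contains $P(X)f(X/q)$ and $Q(qX)f(qX)$. If $f$ had a root, its two extreme roots in one $q^\Z$-orbit would give congruent roots of $P$ and $Q$. So every non-zero submodule contains $\mathcal S_R=A\cdot1$, which is therefore simple.

Over $\C[\sigma^{\pm1}]$, the module $A/AL$ has generators $z^j$ and relations $P(\sigma/q^j)z^j=Q(\sigma/q^j)z^{j+1}$. At any point of $\C^*$, either all the $P(\sigma/q^j)$ or all the $Q(\sigma/q^j)$ are units. So $A/AL$ is locally an increasing union of free modules of rank one, and $A/AL\to\mathcal S_R$ is an isomorphism. Hence $\mathcal S_R$ embeds in $M_R$ and lies in every non-zero $A$-submodule. Thus $M_R$ is irreducible, and $M_R$, $\mathcal S_R$ and $\mathcal F_R$ determine one another. Clearly $\mathcal F_R\simeq\mathcal F_{R'}$ if and only if $R\sim R'$.

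It follows that
\begin{equation}\label{ops}
M_R\otimes[c]\simeq M_{R(X/c)},\qquad M_R^\vee\simeq M_{R(1/X)},\qquad M_R^{(\xi)}\simeq M_{R/\xi}.
\end{equation}
So $H=\{c: M\otimes[c]\simeq M\}$, and $H\subset E[n]$ by taking determinants. By Lemma \ref{const}(ii) and Schur's lemma, $\End_{G^0}V$ has dimension $|H|$.
\end{proof}

By (\ref{ops}), $G$ depends only on $\delta$ and $k$. The substitution $(z,\sigma)\mapsto(z^{-1},\sigma^{-1})$ followed by duality exchanges $R$ and $1/R$, and changes $G$ only by the contragredient. \emph{From now on we assume $k\geq0$.}

\medskip
\textit{Local data.} Put $\bar k=\max(1,|k|)$ and $\bar l=\max(1,|l|)$.

\begin{prop}\label{local}
We have $h_x=0$ unless $x$ is the class of $R(0)$ or of $R(\infty)$. For these classes put $I=I_x$. Then a suitable $h=\pm h_x$ has the following eigenspaces, where $V_0$ may be zero.
\begin{itemize}
\item If $R$ is unbalanced, $V=V_+\oplus V_0$ with eigenvalues $1/\kappa,0$, where $\kappa=\dim V_+\in\{\bar k,\bar l\}$.
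\item If $R$ is balanced, $V=V_+\oplus V_0\oplus V_-$ with eigenvalues $1/\bar k,0,-1/\bar l$, where $\dim V_+=\bar k$ and $\dim V_-=\bar l$.
\end{itemize}
The group $I$ acts irreducibly on $V_\pm$. The exponents at $0$ and at $\infty$ are the non-zero roots of $P$ and of $Q$ respectively.
\end{prop}

\begin{proof}
At $0$ and $\infty$ this is read from the polygon of $L$. Its horizontal edges carry $P$ and $Q$, and its two other edges have height $1$ and widths $|k|$ and $|l|$.

For $x\in E$, write $L=\sum a_i(z)\sigma^i$. The coefficient $a_0$ has a zero in $\C^*$ only if $k=0$, and this zero is $R(0)$. Likewise $a_n$ has one only if $l=0$, at $q^{-n}R(\infty)$. Let $\mathcal M$ be spanned by $1,\dots,\sigma^{n-1}$, and put $\mathcal M'=\mathcal M+\Phi\mathcal M$. The quotients $\mathcal M'/\mathcal M$ and $\mathcal M'/\Phi\mathcal M$ are cyclic, killed by $a_n$ and $a_0$ respectively. Also $\det M=[\pm a_0/a_n]$. So one passes from $\Lambda^-$ to $\Lambda^+$ by at most one step down and one step up, each of length one. This proves the unbalanced case. In the balanced case it gives the weights $(1,0,\dots,0,-1)$ or $(0,\dots,0)$. The latter would make $M$ constant by Lemma \ref{const}(i), against (D).
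\end{proof}

If $R$ is balanced, all $h_x$ have trace zero. Hence $\det M=[d]$, where $d\in E$ is the product of the roots of $Q$.

\medskip
\textit{Bilinear forms.} Call a divisor \emph{even} (resp.\ \emph{odd}) if it is invariant under $x\mapsto x^{-1}$ and its multiplicities at the four points of $E[2]$ are all even (resp.\ all odd).

\begin{lem}\label{dual}
The module $M$ is self-dual if and only if $k=l$ and $\delta$ is even or odd. The invariant form is alternating if $\delta$ is even, and symmetric if $\delta$ is odd.
\end{lem}

\begin{proof}
Write $\delta=\sum m_x\dv x$. We have $R(1/X)\sim R(X)$ if and only if $\delta$ is invariant under inversion, $k=l$, and $\prod(-x)^{m_x}=1$ in $E$. Since $\sum m_x=-2k$, the last condition says that the four $m_\eta$ with $\eta\in E[2]$ have the same parity. By irreducibility the form is symmetric or alternating.

If $\delta$ is odd, the summand with exponent $1$ at $0$ or at $\infty$ is non-degenerate and has odd rank. So the form is symmetric.

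If $\delta$ is even, then $R\sim P/Q$ for Laurent polynomials satisfying (D), $P(1/X)=P(X)$ and $Q(q/X)=Q(X)$. Then $L=L^*$, so $L=a_0+\sum_{i\ge1}(a_i\sigma^i+\sigma^{-i}a_i)$. Put
\[
B(u,v)=\sum_{1\le j\le i}\sigma^{-j}\bigl(a_i(u\,\sigma^iv-v\,\sigma^iu)\bigr).
\]
We have $uLv-vLu=(\sigma-1)B(u,v)$. Hence $B$ is a non-zero invariant alternating form on the solutions.
\end{proof}

\textit{Recognition.} For any module $W$, let $\delta(W)$ be the divisor of its exponents at $0$ minus that of its exponents at $\infty$.

\begin{prop}\label{recog}
Let $W$ be semisimple, smooth and of slope $0$ at $\infty$. Suppose that its non-zero slopes at $0$ are $1/k$ and $-1/k$, each of multiplicity $k$. Then $W$ is the direct sum of constant modules and of one $M_R$, with $l=k$ and $\delta=\delta(W)$.
\end{prop}

\begin{proof}
Each irreducible summand is smooth, so it has degree $0$ at $0$. It therefore has both non-zero slopes or neither, and in the latter case it is constant. So we may assume $W$ irreducible. Let $\mathcal M$ be a stable lattice. It is an $A$-module, and it has no $\C[\sigma]$-torsion because $\Phi$ has no eigenvector.

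Let $m_1,m_2\in\mathcal M$. Choose lattices $\mathcal L_0,\mathcal L_\infty$ containing them, with $\mathcal L_\infty$ stable under $\Phi$. By the formal classification we can arrange that $\mathcal L_0$ has colength $j$ in $\mathcal L_0^j=\sum_{0\le i\le j}\Phi^i\mathcal L_0$. The $2j+2$ vectors $\Phi^im_1,\Phi^im_2$ with $0\le i\le j$ lie in $\mathcal M\cap\mathcal L_0^j\cap\mathcal L_\infty$, which has dimension $j+O(1)$. So they are dependent for large $j$.

Thus $\mathcal M$ has rank one over $\C[\sigma^{\pm1}]$, and it embeds in some $\mathcal F_R$ with $R$ satisfying (D). It then contains $\mathcal S_R$. The function $R$ is non-constant because $\mathcal M$ has no $\C[z]$-torsion. Hence $W=M_R$, and Proposition \ref{local} identifies $k$, $l$ and $\delta$.
\end{proof}

\section{Galois groups: the Lie-irreducible cases}

In this section $n\geq2$ and $H$ is trivial, so $\fs$ acts irreducibly on $V$.

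\subsection{The possible groups}

\begin{lem}\label{heis}
Let $F$ be a simple formal module of rank $r$, viewed as a representation of its group $I$. Let $\fl\subset\mathfrak{sl}(F)$ be an irreducible Lie algebra normalized by $I$. Then $F=\bigotimes F_i$ and $\fl=\bigoplus\mathfrak{sl}(F_i)$, where the dimensions of the $F_i$ are pairwise coprime.
\end{lem}

\begin{proof}
Assume $r>1$. By (F1), $\End F=\bigoplus_{s\in C}\C u_s$ is a sum of distinct characters of $I$, indexed by $C\simeq(\Z/r)^2$. We write $C$ additively. The $u_s$ are invertible and $u_su_t\in\C^*u_{s+t}$. Their commutators define a non-degenerate alternating pairing on $C$. We have $\fl=\bigoplus_{s\in\Sigma}\C u_s$, and $\Sigma$ generates $C$ by Burnside's theorem.

Call $s,t\in\Sigma$ \emph{neighbours} if $u_s$ and $u_t$ do not commute. In that case $t+\Z s\subset\Sigma$. The connected components of this graph generate mutually orthogonal subgroups with sum $C$. So these subgroups are non-degenerate and their sum is direct. They have the form $(\Z/r_i)^2$, and the $r_i$ are coprime since $C$ has two generators. They span commuting matrix algebras, which reduces us to the case where $\Sigma$ is connected.

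Let $\pi(s)$ be the set of primes $p\mid r$ with $s\notin pC$. If $j$ is the product of the primes in $\pi(t)$, then $\pi(t+js)=\pi(s)\cup\pi(t)$. Choose a maximal value $\pi_0$ of $\pi$ on $\Sigma$, and put $\Sigma_0=\{s\in\Sigma:\pi(s)=\pi_0\}$. If $t$ is a neighbour of $s\in\Sigma_0$, then $\pi(t)\subset\pi_0$ and $t+js\in\Sigma_0$. Moreover every neighbour of $t$ is a neighbour of $s$ or of $t+js$. By connectedness, $\pi(t)\subset\pi_0$ for all $t\in\Sigma$. As $\Sigma$ generates $C$, any $s\in\Sigma_0$ has order $r$.

Then $u_s$ has eigenvalues $\gamma e^{2\pi i\nu/r}$, $\nu\in\Z/r$. In an eigenbasis, each $u_t$ shifts the index by some $\beta(t)$. If $t\in\Sigma$ and $\beta(t)\neq0$, the $u_{t+js}$ span all the matrix units $e_{\nu+\beta(t),\nu}$. The $\beta(t)$ generate $\Z/r$, so these matrix units generate $\mathfrak{sl}(F)$.
\end{proof}

Call $\fs$ \emph{classical} if it is $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$. In the table below, $a,b\geq1$ are coprime and $N=a+b$. The column $h$ lists the multiplicities of the eigenvalues of $h$ on the standard representation, which is $\C^7$ in rows 6 and 7. The last column is used in Case 2; its parameters lie in $E$.

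\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|c|c|c|l}
$i$&$S_i$&$n$&$k=l$&$h$&$\delta_0$\\\hline
1&$\SL_N\otimes\SL_N$&$N^2$&$ab$&$(a,b),(b,a)$&$\dv x_a+\dv{x^{-1}}_b-\dv1_N$\\
2&$\mathrm{PGL}_N$, adjoint&$N^2-1$&$ab$&$(a,b)$&row 1 with $x=1$\\
3&$\Lambda^2\SL_6$&15&3&$(3,3)$&$\dv1_3-\sum_{j=1}^3\bigl(\dv{x_j}+\dv{x_j^{-1}}_2\bigr)$, \ $\prod x_j=1$\\
4&$\Lambda^2_0\Sp_6$&14&3&$(3,3)$&row 3 with $x_3=1$\\
5&$\Lambda^3\SL_6$&20&4&$(2,4)$&$\dv1_4-\dv1_2-\sum_\pm\bigl(\dv{x^{\pm1}}+\dv{x^{\pm1}}_3\bigr)$\\
6&$\Spin_7$&8&2&$(2,3,2)$&$\dv1_2-\sum_{j=1}^4\bigl(\dv{x_j}+\dv{x_j^{-1}}\bigr)$, \ $\prod x_j=1$\\
7&$G_2$&7&2&$(2,3,2)$&row 6 with $x_4=1$
\end{tabular}
\end{center}

\begin{prop}\label{list}
If $\fs$ is not classical, then $R$ is balanced, $(S,n,k,l,h)$ is given by a row of the table, and $G\subset\C^*S$. The same holds, with row 1, if $k>0$ and $\fs$ has a proper non-zero $G$-stable ideal.
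\end{prop}

\begin{proof}
Take a non-scalar $h$ as in Proposition \ref{local}; one exists by Lemma \ref{const}(iii). Choose simple roots $\alpha_i$ with $\alpha_i(h)\geq0$, numbered as in \cite{Bo}. Put $J=\{i:\alpha_i(h)>0\}$, and let $\fl$ be the semisimple algebra with simple roots outside $J$. It is normalized by $I$ and irreducible on the extreme eigenspaces of $h$. Let $\lambda,\lambda^*$ be the highest weights of $V,V^*$. We use two constraints.

\medskip
(A) By Lemma \ref{heis}, on each component of the diagram of $\fl$, either $\lambda$ vanishes, or the component has type $A_{r-1}$ and $\lambda$ restricts to the fundamental weight of an end node. These $r$ are pairwise coprime. If $R$ is balanced, the same holds for $\lambda^*$.

\medskip
(B) The trace of $h$ on any representation of $I$ is an integer. Applied to the line $\Hom_\fl(V_-,V_+)$, this shows that $V_+\simeq V_-$ as $\fl$-modules forces $\dim V_+\le2$. Likewise, an isomorphism $V_0\simeq\Lambda^jV_+$ of irreducible $\fl$-modules forces $\dim V_+$ to divide $j$.

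\medskip
\emph{Step 1: $\fs$ is simple.} Write $\lambda+\lambda^*=\sum m_i(\lambda)\alpha_i$. The $m_i$ are additive in $\lambda$, and $m_i(\omega_j)\geq1$. A chain of weights from $\lambda$ down to $-\lambda^*$ meets $1+m$ eigenvalues of $h$, where $m=\sum_{i\in J}m_i(\lambda)$. So $m\le2$, and $m=2$ forces $R$ to be balanced. If $m=2$ and $|J|=1$, the three eigenvalues are equally spaced, so $\dim V_+=\dim V_-$. We list the non-classical possibilities, taking the $m_i(\omega_j)$ from the tables of \cite{Bo}.

\smallskip
\emph{Type $A_{N-1}$.} Here $m_i(\omega_j)=\min(i,j,N-i,N-j)$. Suppose first that $\lambda=\omega_j+\omega_{j'}$, so that $J=\{i\}$. We may assume $N\geq3$, since $N=2$ gives $\mathfrak{so}_3$. If $1<i<N-1$, then $j,j'\in\{1,N-1\}$, and (A) excludes $j=j'$. If $i$ is an end node, (A) for $\lambda$ and $\lambda^*$ again gives $\{j,j'\}=\{1,N-1\}$. This is row 2, with $a=i$ and $b=N-i$ coprime by (A).

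Now let $\lambda=\omega_j$ with $2\le j\le N/2$. We may assume $N\geq5$, since $N=4$ gives $\mathfrak{so}_6$.
\begin{itemize}
\item If $J$ is one end node, the eigenspaces are $\Lambda^{j-1}\C^{N-1}$ and $\Lambda^j\C^{N-1}$. By (A) the second is neither $V_+$ nor $V_-$. So $R$ is unbalanced, $j=2$ and $V_0\simeq\Lambda^2V_+$, against (B).
\item If $J=\{1,N-1\}$, then $V_+\simeq V_-\simeq\Lambda^{j-1}\C^{N-2}$, against (B).
\item If $J=\{i\}$ is an inner node and $j=2$, the extreme eigenspaces are $\Lambda^2\C^i$ and $\Lambda^2\C^{N-i}$. So $N=2i$, and $i=3$ by (A). This is row 3.
\item If $J=\{i\}$ is an inner node and $j\geq3$, then $i\in\{2,N-2\}$ and one extreme eigenspace is $\Lambda^j\C^{N-2}$. By (A) we get $j\ge N-3$, so $N=6$ and $j=3$. This is row 5.
\end{itemize}

\emph{Type $B_r$, $r\geq3$.} Here $m_i(\omega_j)=2\min(i,j)$ for $j<r$, and $m_i(\omega_r)=i$. If $J=\{1\}$, then (A) forces $\lambda=\omega_1$. There remains $J=\{2\}$, $\lambda=\omega_r$, and (A) gives $r=3$. This is row 6.

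\smallskip
\emph{Type $C_r$, $r\geq2$.} Here $m_i(\omega_j)=2\min(i,j)$ for $i<r$, and $m_r(\omega_j)=j$. The pair $(C_2,\omega_2)$ is $\mathfrak{so}_5$. Apart from it, $J=\{1\}$ forces $\lambda=\omega_1$ by (A). There remains $J=\{r\}$, $\lambda\in\{2\omega_1,\omega_2\}$, and (A) gives $(C_3,\omega_2)$. This is row 4.

\smallskip
\emph{Type $D_r$, $r\geq4$.} Here $m_i(\omega_j)$ is $2\min(i,j)$ if neither index is a spin node, and $\min(i,j)$ if exactly one is. For two spin nodes it is $(r-1)/2$ when $r$ is odd. When $r$ is even, it is $r/2$ for $i=j$ and $r/2-1$ for $i\ne j$.

If $r=4$ and $\dim V\neq8$, then up to triality $J=\{1\}$ and $\lambda\in\{\omega_2,2\omega_3,2\omega_4,\omega_3+\omega_4\}$. All of these violate (A). If $r\geq5$, then $J=\{1\}$ forces $\lambda=\omega_1$ by (A). Up to symmetry, four possibilities remain.
\begin{itemize}
\item $J=\{r\}$ and $\lambda\in\{2\omega_1,\omega_2\}$. This violates (A).
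\item $J=\{2\}$ and $\lambda=\omega_r$. Then $r=5$ by (A), and $V_+\simeq V_-$ has dimension $4$, against (B).
\item $r=5$, $J=\{5\}$ and $V$ is half-spin. The extreme eigenspaces have unequal dimensions $1$ and $5$.
\item $r=6$, $J=\{6\}$ and $\lambda=\omega_5$. Then $\dim V_+=6$ and $V_0\simeq\Lambda^3V_+$, against (B).
\end{itemize}

\emph{Exceptional types.} The condition $m\le2$ leaves, up to symmetry, the triples $(\fs,\lambda,J)$
\begin{gather*}
(G_2,\omega_1,\{2\}),\quad (F_4,\omega_4,\{1\}),\quad (E_7,\omega_7,\{1\}),\quad (E_7,\omega_1,\{7\}),\\
(E_6,\omega_j,\{1\})\ \text{ for } j=1,2,6,\qquad (E_6,\omega_1,\{2\}).
\end{gather*}
The first is row 7. In the last, $V_+\simeq V_-$ has dimension $6$, against (B). In the others, $\fl$ has type $C_3$, $D_6$, $E_6$ or $D_5$, and (A) fails for $\lambda$ or $\lambda^*$.

\medskip
\emph{Step 2: if $R$ is unbalanced, then $\fs$ is simple.} A non-scalar $h$ has two eigenvalues, so it has a non-zero component on exactly one simple ideal. Write $V=U\otimes U'$, where this ideal acts on $U$ and the others on $U'$, and put $w=\dim U'$. Suppose $w>1$. Then $\dim V_+>1$, so $x\in\{0,\infty\}$. The algebra $\End U'$ is $I$-stable and embeds in $\End V_+$. It is therefore spanned by the $u_s$ of Lemma \ref{heis}, with $s$ in a subgroup of $E$ of order $w^2$. These $u_s$ give isomorphisms $V_0\otimes[s]\simeq V_0$. So the exponents of $V_0$ are stable under this subgroup, and $w^2\le\dim V_0<n$.

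Thus in all cases $\dim U>\sqrt n$. At most one simple ideal has this property, and Lemma \ref{const}(iii) shows that there is no other ideal.

\medskip
\emph{Step 3: $R$ is balanced and $\fs$ is not simple.} The element $h$ has a non-zero component on every simple ideal. This follows from Lemma \ref{const}(iii) if $k>0$, and from $\dim V_+=1$ if $k=0$. As $h$ has at most three eigenvalues, there are exactly two ideals, and $V=U\otimes U'$. Each factor has two eigenspaces, $U_\pm$ and $U'_\pm$, with the same gap $1/\bar k=1/\bar l$. If $u_\pm,u'_\pm$ are their dimensions, then $\bar k=u_+u'_+=u_-u'_-$.

If $\bar k=1$, then $\fs=\mathfrak{so}_4$. For $k=1$ this is row 1 with $N=2$.

If $\bar k>1$, the simple ideals of $\fl$ acting non-trivially on $V_+$ are pairwise non-isomorphic by (A). So $I$ does not exchange the two factors. By (B) applied to $\Hom(U_-,U_+)$ and $\Hom(U'_-,U'_+)$, the integer $k$ divides $u_+u_-$ and $u'_+u'_-$. Hence $u_+=u'_-=a$ and $u_-=u'_+=b$, and these are coprime by (A). For each factor we have $m=1$, and (A) holds at both ends. In this situation Step 1 uses only (A), and it shows that the factor is classical. A bilinear form would force $a=b$. So both factors are $\mathfrak{sl}_N$, which is row 1.

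\medskip
\emph{Step 4: $G\subset\C^*S$.} Since $G=G^0I_0$, the diagram automorphisms induced by $G$ preserve both $\lambda$ and $J$. In each row only the identity does so, except in row 1 with $N=2$. There the exchange of the factors is excluded by hypothesis. Schur's lemma concludes the proof.
\end{proof}

\subsection{Determination of the group}

\case{1}{$R$ is unbalanced}

\begin{theo}\label{t1}
In Case 1, $G=\GL_n(\C)$.
\end{theo}

\begin{proof}
By Proposition \ref{list}, $\fs$ is classical. Suppose that it preserves a bilinear form, and take $h$ non-scalar. Then $V_+$ is a twist of $V_0^*$, so its slope is an integer. Hence $\dim V_+=\dim V_0=1$ and $\fs=\mathfrak{sl}_2$. So $\fs=\mathfrak{sl}(V)$ in all cases. Finally $\operatorname{tr}h=1$, so $G=\GL(V)$.
\end{proof}

We say that $R$ has \emph{type $i$} if $k$, $l$ and $n$ are as in row $i$ and $\delta=c\cdot\delta_0$, for some $c\in E$ and some $\delta_0$ of that row. If several rows apply, we take the first.

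\case{2}{$R$ has one of the types $1,\dots,7$}

For $i\in\{1,3,5,6\}$, a \emph{model} for row $i$ is a semisimple smooth module $W$ with the following properties. It has slope $0$ at $\infty$, its group lies in $\C^*S_i$, and $h_0$ is as in row $i$, with eigenvalues $1/k,0,-1/k$. Proposition \ref{recog} applies to every model.

\begin{lem}\label{model}
(i) After a constant twist, every model has its group in $S_i$, and $\delta(W)$ is a divisor $\delta_0$ of row $i$.

(ii) Every $\delta_0$ arises in this way, provided in row 6 that no $x_1x_j$ with $j\ne1$ has order $2$.
\end{lem}

\begin{proof}
\emph{Rows 1, 3 and 5, part (i).} By lifting, $W$ is $U\otimes U'$, or a twist of $\Lambda^2U$ or $\Lambda^3U$. For $x\neq0$, the element $h_x$ is scalar on $U$ and $U'$. After twisting, these modules are therefore smooth, with a single slope at $\infty$.

In row 1, the slope parts of $U$ and $U'$ at $0$ are simple, because the parts of $W$ of non-zero slope are simple. The two parts of rank $a$ have opposite slopes, and so do the two parts of rank $b$. The degrees $u,v$ of the parts of $U$ satisfy $bu-av=1$. So $u+v$ is prime to $N$, and $U$ and $U'$ are simple at $\infty$. Twist $W$ by a constant so that $\det U\otimes\det U'$ is trivial. Its group then lies in $S_1$. By (F1), the exponents are $\dv x_a+\dv{x^{-1}}_b$ at $0$ and $\dv1_N$ at $\infty$.

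In row 3, the slopes of $U$ at $0$ are $s+\frac13$ and $s$, where $3s$ and $2s+\frac13$ are integers. We normalize $s=\frac13$, $\det U=[z^3]$ and $W=\Lambda^2U\otimes[z^{-1}]$, so that the group lies in $S_3$. At $\infty$, the module $U$ has three composition factors of rank $2$. Their determinants are $[x_jz]$, with $x_1x_2x_3=1$. By (F1), the exponents are $\dv1_3$ at $0$ and $\sum_j(\dv{x_j}+\dv{x_j^{-1}}_2)$ at $\infty$.

In row 5, $U=F_2\oplus F_4$ at $0$, with ranks $2,4$ and slopes $s+\frac14,s$. Here $4s$ and $3s+\frac14$ are integers. We normalize $s=\frac14$, $\det U=[z^2]$ and $W=\Lambda^3U\otimes[z^{-1}]$, so that the group lies in $S_5$. The part of slope $0$ is $F_2\otimes\Lambda^2F_4\otimes[z^{-1}]$. By (F2) and (F1), its exponents are $\sum_{\eta\in E[2]\setminus\{1\}}\dv\eta_2=\dv1_4-\dv1_2$. At $\infty$, the module $U$ has two composition factors of rank $3$, with determinants $[x^{\pm1}z]$. They give the exponents $\sum_\pm(\dv{x^{\pm1}}+\dv{x^{\pm1}}_3)$.

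\smallskip
\emph{Rows 1, 3 and 5, part (ii).} Choose $u,v$ with $bu-av=1$, and define $U$ by the respective operators
\[
\sigma^N+z^v\sigma^a+z^{u+v},\qquad \prod_{j=1}^3(\sigma^2+x_jz)+z\sigma^3,\qquad (\sigma^3-xz)(\sigma^3-x^{-1}z)+z\sigma^2 .
\]
The extreme coefficients are monomials, so $U$ is smooth. The polygons give the slopes and composition factors described above. A proper non-zero submodule would coincide at $0$ with one of the two simple slope parts. It would then have different degrees at $0$ and $\infty$, which is impossible for a smooth module. So $U$ is irreducible. In rows 3 and 5 we define $W$ as above. In row 1 we take
\begin{equation}\label{tens}
W=U^{(x^N)}\otimes U^\vee\otimes[x^{-u-v}].
\end{equation}
This gives the required divisor, since $Nu-a(u+v)=1$ and $Nv-b(u+v)=-1$.

\smallskip
\emph{Row 6, part (i).} All $h_x$ vanish on the similitude character of $\C^*\Spin_7$, so this character is constant. After a constant twist the group lies in $\Spin_7$.

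The centralizer of $h_0$ is connected, with derived algebra $\mathfrak{sl}_2\oplus\mathfrak{so}_3$. The part $W_+$ of slope $\frac12$ is the spin representation of $\mathfrak{so}_3$. The part of slope $0$ is $W_+\otimes F$, where $F$ has rank $2$ and slope $-\frac12$. The invariant quadratic form trivializes $\det W_+\otimes\det F$. By (F1), the exponents at $0$ are $\dv1_2$.

The group $I_\infty$ is triangularizable, so it is the semidirect product of a unipotent group and a diagonalizable group $T$. The characters of $T$ form a subgroup of $E$, so $T$ is topologically generated by two elements. Centralizers of semisimple elements in a simply connected group are connected \cite{St2}. Hence $T$ lies in a maximal torus of $\Spin_7$. The spin weights are $\pm\nu_1,\dots,\pm\nu_4$, with $\sum\nu_j=0$. So the exponents at $\infty$ are $x_j^{\pm1}$, with $\prod x_j=1$.

\smallskip
\emph{Row 6, part (ii).} Put $y_j=x_1x_j$ for $j=2,3,4$. Let $M'$ be a hypergeometric module with $k=l=2$ and divisor $\dv1_2-2\dv1-\sum_j(\dv{y_j}+\dv{y_j^{-1}})$. By the proviso it has rank $7$. Its determinant is trivial, so its group lies in $\SO_7$ by Lemma \ref{dual}. Lift along $\C^*\Spin_7\to\SO_7$ and let $W$ be the spin module. After a twist, $W$ is smooth, with one slope $s$ at $\infty$ and slopes $s+\frac12,s,s-\frac12$ at $0$.

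The traceless endomorphisms of the top part $W_+$ form the exterior square of the slope $0$ part of $M'$. The exponents of this exterior square are the three points of order $2$. So the rank two module $W_+$ is simple, and $s\in\Z$. A further twist makes $W$ a model, and by (i) we may assume that it has parameters $x'_j$.

The non-zero weights of $\C^7$ are $\pm(\nu_1+\nu_j)$, $j=2,3,4$. After applying the Weyl group we thus have $x'_1x'_j=y_j$. Then $x_1'^2=y_2y_3y_4=x_1^2$, so there is $\eta\in E[2]$ with $x'_j=\eta x_j$ for all $j$. It remains to twist by $[\eta]$.
\end{proof}

\begin{theo}\label{t2}
If $R$ has type $i$, with $\delta=c\cdot\delta_0$, then $G=\Gamma(c)\cdot S_i$. Conversely, if the conclusion of Proposition \ref{list} holds with row $i$, then $R$ has type $i$. Every type occurs with $H$ trivial, for all coprime $a,b$.
\end{theo}

\begin{proof}
Suppose that the conclusion of Proposition \ref{list} holds with row $i$. We first show that $\delta$ is a translate of a divisor of that row. For $i=1,3,5,6$, the module $M$ is a model and Lemma \ref{model}(i) applies.

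For $i=2,4,7$ we have $G\subset\C^*\times S_i$. The first projection is a constant module $[c]$, because all $h_x$ have trace zero. Then $M\oplus[c]$ is a model for row $i-1$. After the normalization of Lemma \ref{model}(i), it has an exponent $y$ common to $0$ and $\infty$. This exponent satisfies $y^N=1$, $y^3=1$ or $y^2=1$ respectively. Translation by $y^{-1}$ preserves the form of the exponents at both points, so we may assume $y=1$. Then $x=1$ or some $x_j=1$, as required.

Now let $R$ have type $i$, and assume first that $c=1$. In types 6 and 7, a product $x_1x_j$ of order $2$ with $j\neq1$ would lie in $H$. So Lemma \ref{model}(ii) always provides a model $W$ with $\delta(W)=\delta$. By Proposition \ref{recog}, after rescaling $z$, it is the sum of $M$ and constant modules. For $i=1,3,5,6$ the ranks agree, so $G\subset S_i$.

For $i=2,4,7$ there is one constant summand. It is trivial, since $1$ is an exponent of $W$ at both $0$ and $\infty$. In type 2 we have $W=\End U$. In type 4 the invariant bivector is non-degenerate because $U$ is irreducible. In type 7 the invariant spinor spans the invariants, so it is non-isotropic, and its stabilizer is $G_2$. Again $G\subset S_i$.

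By Proposition \ref{list} and a comparison of dimensions, either $S=S_i$, or $i\in\{3,6\}$ and $S=S_2$. In the latter case row 2 would apply to $R$, by the first part of the proof, contrary to the definition of the type. So $G=S_i$.

For general $c$, the group of $(M\otimes[c^{-1}])\oplus[c]$ is $S_i\times\Gamma(c)$, since $S_i$ is connected and semisimple. This gives $G=\Gamma(c)S_i$. It also shows that the row found in the first part is the type of $R$.

It remains to see that the types occur. In row 1 with $x^N\ne1$, and in row 2, the negative part of $\delta_0$ lies in $E[N]$. So $H\subset E[N]\cap E[ab]$ is trivial. In the other rows, for generic parameters, $n$ has the stated value and no non-trivial translation preserves $\delta_0$.
\end{proof}

The series in Section 1 corresponds to $1/R$, where $R$ has type 7 with $c=1$ and all $x_j=1$.

\case{3}{$R$ is balanced and has none of the types $1,\dots,7$}

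\begin{theo}\label{t3}
In Case 3, exactly one of the following holds.
\begin{itemize}
\item $k=l$ and $c^{-1}\cdot\delta$ is even for some $c\in E$. Then $G=\Gamma(c)\cdot\Sp_n(\C)$.
\item $k=l$ and $c^{-1}\cdot\delta$ is odd for some $c\in E$. Then
\[G=\{\chi(c)g:\ \chi\in\Hom(E,\C^*),\ g\in\mathrm O_n(\C),\ \det g=\chi(d/c^n)\}.\]
\item Neither condition is satisfied. Then $G=\{g\in\GL_n(\C):\det g\in\Gamma(d)\}$.
\end{itemize}
\end{theo}

\begin{proof}
By Proposition \ref{list} and Theorem \ref{t2}, $\fs$ is classical. It preserves a bilinear form if and only if $M^\vee$ is a twist of $M$. As all $h_x$ have trace zero, such a twist is by a constant module, which we write $[c^{-2}]$. Lemma \ref{dual}, applied to $M\otimes[c^{-1}]$, now determines $S$. The rest follows from $\det M=[d]$ and from the group of $[d/c^n]\oplus[c]$ given in Section 2.1.
\end{proof}

\section{Galois groups: the induced cases}

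We now assume that $H$ is non-trivial.

\medskip
\textit{Descent.} Take a subgroup of $H$ of prime order $p$; then $p$ divides $k$. This subgroup is either $\mu_p$ or is generated by a $p$-th root $q^{1/p}$ of $q$. It is accordingly the kernel of the map $x\mapsto x^p$ onto $\C^*/q^{p\Z}$, or of the projection onto $\C^*/(q^{1/p})^\Z$. The divisor $\delta$ is a pull-back under this isogeny. We descend $\delta$, divide $k$ by $p$, and repeat. The order is divided by $p$ at each step, so the process stops.

We obtain integers $r,s\geq1$, a number $q'$ with $q'^s=q^r$, and a function $R'$ of order $n'=n/(rs)$. Relative to $q'$, the function $R'$ satisfies (D) and has trivial $H$. Comparing divisors and orders at $0$, and adjusting the constant factor of $R'$, we get
\[
R(X)\sim\prod_{j=0}^{s-1}R'(X^r/q'^j).
\]
We may assume that equality holds. Let $K'=\C(z')$, with $z'^s=z$ and $\sigma'(z')=q'z'$. Put $E'=\C^*/q'^\Z$ and
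\[
\Xi=\{\xi\in\C^*:\xi^s\in q^\Z\}/q'^\Z\subset E'.
\]
This group has order $rs$. For $\xi\in\Xi$, let $M_\xi=M_{R'/\xi}$ over $K'$, with representation space $V_\xi$.

\begin{prop}\label{desc}
The group $G^0$ is the identity component of the Galois group $G_1$ of $\bigoplus_{\xi\in\Xi}M_\xi$.
\end{prop}

\begin{proof}
View $M_{R'}$ as a $K$-space on which $\sigma^r$ acts by $\sigma'$. Form the induced module $\bigoplus_{i=0}^{r-1}\sigma^iM_{R'}$, of rank $n$. In $\mathcal F_{R'}$ we have $z'^s\cdot1=\prod_jR'(X/q'^j)$, so $L$ kills the generator of $M_{R'}$. By irreducibility, $M$ is isomorphic to the induced module.

Now extend scalars to $K'$ and replace $\Phi$ by $\Phi^r$. Both operations replace the Galois group by a subgroup of finite index. The summand $K'\otimes_K\sigma^iM_{R'}$ splits into the pull-backs of $M_{R'}$ by the $s$ maps $z'\mapsto\xi z'$ with $\xi^s=q^i$. For $0\le i<r$, these $\xi$ represent $\Xi$.
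\end{proof}

\textit{The centre.} Each $V_\xi$ is irreducible under $G^0$. So the centre $\mathfrak z$ of $\operatorname{Lie}G$ lies in the space $\C^\Xi$ of blockwise scalars, whose standard basis we denote by $(e_\xi)$. Put $\tau=R'(\infty)/R'(0)\in E'$ if $k=l=0$, and $\tau=1$ otherwise. When $k=l=0$, the function $R$ is balanced if and only if $\tau\in\Xi$.

\begin{prop}\label{centre}
If $R$ is unbalanced, then $\mathfrak z=\C^\Xi$ when $kl=0$, and $\mathfrak z=\C\cdot\mathrm{Id}$ when $kl<0$. If $R$ is balanced, then $\mathfrak z$ is spanned by the $e_\xi-e_{\tau\xi}$, together with $\mathrm{Id}$ when $d$ has infinite order in $E$.
\end{prop}

\begin{proof}
The space $\mathfrak z$ is the annihilator of the set of $m\in\Z^\Xi$ for which $\bigotimes_\xi(\det M_\xi)^{\otimes m_\xi}$ has finite order. This module is constant if and only if $m$ is orthogonal to all the vectors $(\operatorname{tr}h_x|V_\xi)_\xi$. By Proposition \ref{local}, in the three situations these vectors span $\C^\Xi$, $\C\cdot\mathrm{Id}$, and the span of the $e_\xi-e_{\tau\xi}$.

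Write $\det M_{R'}=[f]$, and let $c_0$ be the leading coefficient of $f$ at $0$. The constant obtained is $c_0^{\sum m_\xi}$ up to torsion. In the unbalanced situations we already have $\sum m_\xi=0$. In the balanced one, the choice $m=(1,\dots,1)$ gives $[d^r]$, so $c_0$ has finite order if and only if $d$ does.
\end{proof}

It remains to find $S$. It is trivial if $n'=1$, so let $n'\geq2$. Let $S'$ be the derived group attached to $R'$ by Theorems \ref{t1}--\ref{t3}, and let $\fs'$ be its Lie algebra.

\case{4}{$R'$ does not have type 1}

Let $\Xi_0$ be the group of those $\xi\in\Xi$ for which $R'/\xi\sim R'(cX)$ or $R'/\xi\sim R'(c/X)$ for some $c\in\C^*$. Here $\sim$ is taken relative to $q'$.

\begin{theo}\label{t4}
In Case 4, $S$ is a product of copies of $S'$, one for each coset of $\Xi_0$ in $\Xi$. Each copy acts on the blocks $V_\xi$ of its coset by the given representation or its dual, and trivially on the other blocks.
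\end{theo}

\begin{proof}
By (\ref{ops}), $\xi\in\Xi_0$ means that $M_\xi$ is a constant twist of $M_1$ or of $M_1^\vee$. By symmetry it suffices to prove the following claim: if a simple ideal of $\fs$ acts non-trivially on $V_1$ and on $V_\xi$ with $\xi\ne1$, then $\xi\in\Xi_0$. The sum $\mathfrak a$ of the $G_1$-conjugates of such an ideal is a submodule of both $\End M_1$ and $\End M_\xi$.

Suppose that $M_1$ has $h_x\neq0$ for exactly one $x\in E'$. Then so does $\mathfrak a$, by Theorem \ref{t1} or Lemma \ref{const}(iii). Using $M_\xi$ instead, this class is also $x/\xi$, a contradiction. So either $kl\neq0$, or $k=l=0$ and $R'$ is unbalanced. By Proposition \ref{list} and Theorems \ref{t1} and \ref{t2}, $\fs'$ has no proper non-zero stable ideal. Hence $\mathfrak a$ maps isomorphically onto $\fs'$ in both blocks.

The two representations of $\mathfrak a$ differ by an automorphism. So they are isomorphic or dual, unless $\fs'=\mathfrak{so}_8$. In that case $k'=k/(rs)$ lies in $\{1,2,3,4\}$. For $k'=1,3$, triality is excluded because $h_0$ has the same eigenvalues on $V_1$ and $V_\xi$. For $k'=2,4$, the part of $\mathfrak a$ of highest slope is a constant twist of $\Lambda^2V_+$, and it would be isomorphic to its pull-back by $\xi$. But it is either a line of degree $1$ or is given by (F2). Pull-back multiplies the determinants of its simple summands by $\xi$, and this forces $\xi=1$.

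Thus $M_\xi\simeq M_1\otimes\psi$ or $M_\xi\simeq M_1^\vee\otimes\psi$, with $\psi$ of rank one. If $n'=2$, both forms are available. We show that $\psi$ can be taken constant.
\begin{itemize}
\item If $kl>0$, all $h_x$ have trace zero on both blocks, so they vanish on $\psi$.
\item If $kl<0$, the second form forces $n'=2$, as in the proof of Theorem \ref{t1}. So we may use the first form, and a comparison of traces shows that all $h_x$ vanish on $\psi$.
\item If $k=l=0$, then $\xi$ exchanges the two classes at which $h_x\neq0$. At each of them the eigenvalues are $(1,0,\dots,0)$ on one block and $(0,\dots,0,-1)$ on the other. So the first form forces $n'=2$. With the second form, all $h_x$ vanish on $\psi$.\qedhere
\end{itemize}
\end{proof}

\case{5}{$R'$ has type 1, with parameter $x\in E'$}

\begin{theo}\label{t5}
In Case 5, there are $N$-dimensional spaces $U_y$, indexed by $y\in\Xi\cup x^N\Xi$, such that $V_\xi=U_{x^N\xi}\otimes U_\xi^*$ and $S$ is the image of $\prod_y\SL(U_y)$.
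\end{theo}

\begin{proof}
After rescaling $z'$, the module $M_{R'}$ is a constant twist of (\ref{tens}). Take for $U_y$ the space of $U^{(y)}$. By Theorem \ref{t2}, $\fs$ maps onto each $\mathfrak{sl}(U_y)$. The part of highest slope of the module $\mathfrak{sl}(U_y)$ is simple of degree $1$, and its determinant is that for $y=1$ twisted by $[y]$. So these modules are pairwise non-isomorphic. They therefore come from distinct simple ideals of $\fs$.
\end{proof}

\noindent\textbf{Remark.} For Heine's equation, $R$ is balanced if and only if $ab/c\in q^\Z$, and Theorems \ref{t1} and \ref{t3} recover the dichotomies of \cite{R1}. For $b\in-aq^\Z$ and $c\in-q^\Z$, Proposition \ref{centre} gives $\dim G=2$ if $a^2\notin q^\Z$, and $\dim G=1$ otherwise. Theorem 4 of the arXiv version of \cite{R1} therefore needs the additional hypothesis $a^2\notin q^\Z$. As a direct check, for $a=-b=q^{1/2}$ and $c=-q$ the system has determinant $-(1-z)/(1-qz)$, so $\det G=\{\pm1\}$.

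\end{document}
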